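\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\PAut}{{\rm PAut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remarks}[theorem]{Remarks}

\title{A short proof of the criterion for group codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernal, del R\'{\i}o and Sim\'{o}n showed that the permutation automorphisms of a linear
code determine whether it can be realized as a left ideal, or as a two-sided ideal, of a
given group algebra. We prove both parts of their criterion, over an arbitrary field, in
two short paragraphs and without auxiliary results. The same point of view shortens the
proof of their theorem that two-sided codes over a product of two abelian subgroups are
abelian group codes.
\end{abstract}

\maketitle

Throughout, $\F$ is a field, finite or not, and $E=\{e_1,\dots,e_n\}$ is the standard basis
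of $\F^n$. A linear code of length $n$ is a subspace of $\F^n$.

Let $G$ be a group of order $n$. Labelling the vectors of $E$ bijectively by the elements of
$G$ identifies $\F^n$ with the group algebra $\F G$. A linear code is called a {\em left
$G$-code} if some labelling makes it a left ideal, and a {\em $G$-code} if some labelling
makes it a two-sided ideal. For instance, labelling $e_i$ by $g^i$, where $g$ generates a
cyclic group of order $n$, makes every cyclic code an ideal. An {\em abelian group code} is
a $G$-code for some abelian $G$.

Bernal, del R\'{\i}o and Sim\'{o}n \cite[Theorem~1.2]{BRS} characterized left $G$-codes and
$G$-codes by means of the coordinate permutations which preserve them. Most of their proof is
spent on the two-sided case, for which they construct an anti-isomorphism from a regular
permutation group onto its centralizer and then carry it over to the group algebra. Borello
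and Willems \cite[Theorem~3.2]{BW} gave a brief argument for the one-sided case, based on the
fact that every regular action is equivalent to the action of the group on itself. They do
not treat the two-sided case, for which the only published proof known to us is the original
one. It is quoted, together with the anti-isomorphism, in the later work of Marotta \cite{M}.

The purpose of this note is to prove the whole criterion directly from the definitions. We
label the coordinates first and look at the centralizer only afterwards. Then the
anti-isomorphism is unnecessary: the two-sided case needs an evaluation at $1$ in one
direction and the associative law in the other. These two observations are classical. They
are the usual way to see that the left and right regular representations are each other's
centralizers (see \cite[\S 6.3]{H} and \cite[\S 4.2]{DM}). For the one-sided case our
argument is essentially that of \cite{BW}, with the fact on regular actions proved instead of
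quoted. Thus our contribution is the shorter derivation of the full criterion, and we claim
no new result on permutation groups. Section~1 contains the proof, and Section~2 treats the
application to abelian group codes in the same way.

\section{Recognizing group codes}

We regard $S_n$ as the group of linear automorphisms of $\F^n$ which permute $E$. For a
linear code $C$ we put
    $$\PAut(C)=\{\sigma\in S_n : \sigma(C)=C\},$$
and we write $C_{S_n}(H)$ for the centralizer in $S_n$ of a subgroup $H$.

Since $G$ spans $\F G$ and is closed under inverses, a subspace $C$ of $\F G$ is a left ideal
exactly when $gC=C$ for all $g\in G$, and a right ideal exactly when $Cg=C$ for all $g\in G$.

\begin{theorem}[{\cite[Theorem~1.2]{BRS}}]\label{criterion}
The following hold for every linear code $C\subseteq\F^n$ and every group $G$ of order $n$.
\begin{enumerate}
\item $C$ is a left $G$-code if and only if $\PAut(C)$ contains a transitive subgroup $H$ of
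$S_n$ with $H\simeq G$.
\item $C$ is a $G$-code if and only if $\PAut(C)$ contains both $H$ and $C_{S_n}(H)$, for some
transitive subgroup $H$ of $S_n$ with $H\simeq G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $E$ is labelled by $G$ so that $C$ is a left ideal of $\F G$. The left
multiplications $x\mapsto gx$, for $g\in G$, form a subgroup $H$ of $\PAut(C)$. They compose
as in $G$, and the one given by $g$ sends $1$ to $g$, so $H$ is transitive and isomorphic to
$G$. If $\sigma\in C_{S_n}(H)$ then
    \begin{equation}\label{one}
    \sigma(g)=\sigma(g\cdot 1)=g\,\sigma(1) \qquad (g\in G),
    \end{equation}
and hence $\sigma(C)=C\sigma(1)$ by linearity. As $\sigma(1)\in G$, this equals $C$ when the
ideal is two-sided. This proves ``only if'' in both statements.

Conversely, let $g\mapsto h_g$ be an isomorphism from $G$ onto a transitive subgroup
$H\subseteq\PAut(C)$. The map $g\mapsto h_g(e_1)$ from $G$ to $E$ is onto, and so it is
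bijective because $|G|=n$. Give $h_g(e_1)$ the label $g$. Since
    \begin{equation}\label{two}
    h_g(h_k(e_1))=h_{gk}(e_1) \qquad (g,k\in G),
    \end{equation}
$h_g$ is now left multiplication by $g$, and so $C$ is a left ideal. The right multiplications
$x\mapsto xg$ permute the basis and, by associativity, commute with $H$. So, if
$C_{S_n}(H)\subseteq\PAut(C)$, they preserve $C$, and $C$ is a two-sided ideal.
\end{proof}

\begin{remarks}{\rm
(1) The proof in \cite{BRS} defines a map from $H$ to $S_n$ by an explicit formula and
verifies that it takes values in $C_{S_n}(H)$, reverses products, is injective and is onto
$C_{S_n}(H)$ \cite[Lemma~1.1]{BRS}. A further computation, passing through three bijections,
matches this map with right multiplication in $\F G$. Above, all this is replaced by
equation~(\ref{one}) and the appeal to associativity. The only other computation is
equation~(\ref{two}), which the one-sided case already requires.

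(2) No scalar is inverted and no dimension is counted. Hence the same proof applies to
submodules of $R^n$, for any commutative ring $R$ with $1\ne 0$.
}\end{remarks}

\section{Products of two abelian subgroups}

The following application of the criterion was obtained in \cite{BRS} as an extension of a
theorem of Sabin and Lomonaco \cite{SL} on split metacyclic groups. The original proof,
reproduced in \cite{M}, constructs an abelian group $K$ from the anti-isomorphism, finds its
order by comparing indices and then computes its stabilizers. We keep the group $K$ but
describe it inside $\F G$. There its transitivity is evident, and the standard argument that
a transitive abelian group is regular finishes the proof. The maps $x\mapsto axb$ used below
also appear, for exact factorizations, in the theory of skew braces \cite[Theorem~2.3]{SV}.

\begin{theorem}[{\cite[Theorem~3.1]{BRS}}]\label{abelian}
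If a finite group $G$ is the product $AB$ of two abelian subgroups, then all $G$-codes are
abelian group codes.
\end{theorem}

\begin{proof}
Let $C$ be a two-sided ideal of $\F G$. The maps $x\mapsto axb$, with $a\in A$ and $b\in B$,
form an abelian subgroup $K$ of $\PAut(C)$. It is transitive, because the orbit of $1$ is
$AB=G$. If $\sigma\in K$ fixes $1$ then $\sigma(\tau(1))=\tau(\sigma(1))=\tau(1)$ for all
$\tau\in K$, so $\sigma$ is the identity. Hence $|K|=|G|$, and $C$ is a left $K$-code by
Theorem~\ref{criterion}. It is a $K$-code because $\F K$ is commutative.
\end{proof}

Some hypothesis on $G$ is needed in Theorem~\ref{abelian}. Answering a question left open in
\cite{BRS}, Garc\'{\i}a Pillado et al.\ \cite{GGMMN} found $S_4$-codes over the field with
five elements which are not abelian group codes.

\end{document}
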